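# Which loop group extensions are transgressive?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldorf proved that a central extension of the loop group of a connected Lie group is transgressive if and only if it can be equipped with a thin fusion structure. We remove both the auxiliary structure and the connectedness hypothesis. For connected $G$, an extension is transgressive if and only if it is disjoint commutative and $\mathrm{Diff}^+(S^1)$-equivariant. Such extensions are classified by even invariant bilinear forms, whether or not $G$ is compact. For arbitrary $G$, transgressivity is equivalent to three elementary properties together with the vanishing of an obstruction in $H^4(\pi_0G,U(1))$. We determine which obstructions occur, and exhibit a thin fusion extension that is not transgressive.

## 1. Introduction

Let $G$ be a finite-dimensional, second countable real Lie group, with Lie algebra $\mathfrak g$, identity component $G_0$ and component group $\Gamma$. Put $S^1=\mathbb R/\mathbb Z$ and $LG=C^\infty(S^1,G)$. We identify $U(1)$ with $\mathbb T=\mathbb R/\mathbb Z$.

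An *extension* is a central extension of Fréchet Lie groups by $\mathbb T$ that is a principal $\mathbb T$-bundle. An extension $\mathcal L$ of $LG$ is *transgressive* if it is isomorphic to the transgression of a multiplicative bundle gerbe with connection over $G$ [W17, Def. 5.2.1].

### Previous results

Brylinski and McLaughlin [BM] characterized transgressive extensions for connected complex semisimple groups by the Segal–Witten reciprocity law. Waldorf showed that this approach fails for real groups. His theorem [W17, Thm. A] is, to my knowledge, the best general result:

> For connected $G$, an extension is transgressive if and only if it admits a *thin fusion structure*. For compact connected $G$, extensions with thin fusion structure are classified by $H^4(BG,\mathbb Z)$.

A thin fusion structure consists of a multiplicative fusion product and a compatible multiplicative lift of all thin homotopies. The lift must come from a superficial connection whose error form has a multiplicative, contractible path splitting. Waldorf deduced that disjoint commutativity and $\mathrm{Diff}^+(S^1)$-equivariance are necessary for transgressivity.

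Ludewig and Waldorf [LW] later constructed Lie 2-groups from disjoint commutative extensions, for connected $G$. They also showed that disjoint commutativity is automatic when $G$ is semisimple and simply connected. For compact connected simple groups, all extensions are classified in [PS, TL]. In algebraic geometry, Zhao [Z] classified factorization extensions of loop groups of reductive groups, subject to a condition on the commutator.

### New results

Call an extension $\mathcal L$ of $LG$ **admissible** if it has the following three properties.

- **(C)** It is *disjoint commutative*: lifts of loops supported in disjoint closed intervals commute.
- **(R)** $\varphi^*\mathcal L\cong\mathcal L$ for each reparametrization $\varphi\in\mathrm{Diff}^+(S^1)$. No coherence between these isomorphisms is required.
- **(S)** It splits smoothly over the subgroup $G$ of constant loops.

Let $\mathrm{Adm}(G)$ be the group of isomorphism classes of admissible extensions.

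We say that $\mathcal L$ has *level* $b$, an invariant symmetric bilinear form on $\mathfrak g$, if its Lie algebra class is represented by
$$\omega_b(X,Y)=\int_{S^1}b(X,dY).$$
Let $\mathrm{Ev}(G)$ be the group of $G$-invariant symmetric bilinear forms $b$ such that $b(\lambda,\lambda)\in2\mathbb Z$ whenever $\exp\lambda=e$.

**Theorem A.** *Let $G$ be connected. For an extension $\mathcal L$ of $LG$ the following are equivalent.*

1. *$\mathcal L$ is transgressive.*
2. *$\mathcal L$ is admissible.*
3. *$\mathcal L$ is disjoint commutative, and the action of $\mathrm{Diff}^+(S^1)$ on $LG$ lifts to an action on $\mathcal L$ by Lie group automorphisms fixing $\mathbb T$ pointwise.*

*The level is an isomorphism $\mathrm{Adm}(G)\cong\mathrm{Ev}(G)$.*

Thus Waldorf's two necessary conditions are together sufficient.

For the general case, let $H^n(BG,\mathbb Z(2))$ be the hypercohomology of the nerve of $G$ with coefficients in the smooth Deligne complex $\mathbb Z\to\Omega^0\to\Omega^1$.

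**Theorem B.** *Let $G$ be any Lie group.*

1. *An extension of $LG$ admits a thin fusion structure if and only if it is admissible.*
2. *There is a natural homomorphism $o:\mathrm{Adm}(G)\to H^4(\Gamma,\mathbb T)$, defined in terms of the underlying abstract group extension. An extension $\mathcal L$ is transgressive if and only if it is admissible and $o(\mathcal L)=0$.*
3. *Transgression fits into an exact sequence*
$$H^3(\Gamma,\mathbb T)\to H^4(BG,\mathbb Z(2))\to\mathrm{Adm}(G)\xrightarrow{\,o\,}H^4(\Gamma,\mathbb T)\to H^5(BG,\mathbb Z(2)).$$
*For compact $G$ this is*
$$H^4(B\Gamma,\mathbb Z)\to H^4(BG,\mathbb Z)\to\mathrm{Adm}(G)\xrightarrow{\,o\,}H^5(B\Gamma,\mathbb Z)\to H^5(BG,\mathbb Z),$$
*where the outer maps are pullbacks along $G\to\Gamma$.*

**Corollary C.** *If $G\to\Gamma$ has a homomorphic section, as for $O(n)$, then every admissible extension is transgressive. On the other hand, there is a compact one-dimensional Lie group whose loop group has a thin fusion extension that is not transgressive.*

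The classification in Theorem A also corrects the one stated in [W17, Thm. A] for non-compact groups; see §8.3. Our proofs use neither that theorem nor regression.

**Notation.** Put $\Lambda=\pi_1(G,e)$ and $\Omega G=\{\gamma\in LG:\gamma(0)=e\}$, so that $LG=\Omega G\rtimes G$. We write $(LG)_0$ for the identity component of $LG$, and $LG_0$ for the loop group of $G_0$. The contractible loops form the open subgroup $N=(LG)_0\cdot G$. A *character* is a smooth homomorphism to $\mathbb T$. The differential $\Delta$ is the alternating sum of pullbacks along the face maps of the nerve of a group. We use throughout that $\pi_2(G)=0$.

## 2. The level

Let $A=C^\infty(S^1,\mathbb R)$.

**Lemma 2.1.** *A continuous $\mathrm{Diff}^+(S^1)$-invariant linear form on $A$ is zero. A continuous invariant bilinear form on $A$ is a multiple of $\int u\,dv$.*

*Proof.* Complexify and put $e_m(t)=e^{2\pi imt}$. Invariant forms are annihilated by the vector fields $e_k\,d/dt$. An invariant linear form therefore kills $e_ke_1'$ for all $k$, and so vanishes.

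An invariant bilinear form $B$ satisfies
$$mB(e_{m+k},e_n)+nB(e_m,e_{n+k})=0 .$$
Taking $k=0$ gives $B(e_m,e_n)=0$ unless $m+n=0$. Taking $n=-1$ and $k=1-m$ gives $B(e_m,e_{-m})=mB(e_1,e_{-1})$. ∎

The next proof uses a decomposition of cocycles in the spirit of [NeW].

**Proposition 2.2.** *An extension with property (R) has a unique level $b$, and $b$ is $G$-invariant.*

*Proof.* Let $\omega$ be a continuous cocycle on $L\mathfrak g$ representing the extension. For $x,y\in\mathfrak g$, the bilinear form
$$(u,v)\mapsto\omega(ux,vy)-\omega(uvx,y)$$
does not change when a coboundary is added to $\omega$. By (R) it is invariant. Lemma 2.1 gives a bilinear form $b$ on $\mathfrak g$ with
$$\omega(ux,vy)=b(x,y)\int u\,dv+\eta_{uv}(x,y),\qquad \eta_u(x,y):=\omega(ux,y).$$
Setting $u=1$ shows that $\eta_v$ is skew. Hence $b$ is symmetric.

The cocycle identity for $(ux,y,z)$ says that $\eta_u$ is a 2-cocycle on $\mathfrak g$. The identity for $(ux,vy,z)$ then reads
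$$b([y,z],x)\int v\,du+b([z,x],y)\int u\,dv=0,$$
so $b$ is $\mathfrak g$-invariant.

The map $u\mapsto[\eta_u]\in H^2(\mathfrak g,\mathbb R)$ also depends only on the class of $\omega$. It is therefore invariant, and so zero by Lemma 2.1. Choose a linear right inverse of the map from $\mathfrak g^*$ onto the 2-coboundaries of $\mathfrak g$. We obtain $\eta_u(x,y)=\mu_u([x,y])$, with $\mu_u\in\mathfrak g^*$ continuous and linear in $u$. Thus $\omega-\omega_b$ is a coboundary.

The form $b$ is determined by the class of $\omega$, because $\omega(ux,vx)=b(x,x)\int u\,dv$. Conjugation by constant loops lifts to the extension, so $b$ is $G$-invariant. ∎

The level is additive under tensor products. In an extension of level $b$,

$$\text{the commutator of lifts of }\exp(ux)\text{ and }\exp(vx)\text{ is }\ b(x,x)\int u\,dv \pmod{\mathbb Z}.\tag{1}$$

Indeed, this commutator is a smooth biadditive function of $(u,v)\in A\times A$ whose mixed derivative is $\omega_b(ux,vx)$.

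**Lemma 2.3.** *If an extension of level $b$ has property (C), then $b\in\mathrm{Ev}(G)$.*

*Proof.* The argument generalizes [W17, Ex. 4.12]. Let $\exp\lambda=e$. Choose disjoint closed intervals $I_1<I_2<I_3$ in $(0,1)$, and smooth functions $f_i$ on $[0,1]$ equal to $0$ to the left of $I_i$ and to $1$ to its right.

The loop $\exp(f_i\lambda)$ is supported in $I_i$. By (C), lifts of these three loops generate an abelian group. This group contains lifts of $\exp(u\lambda)$ and $\exp(v\lambda)$, where $u=f_1-f_2$ and $v=f_1-f_3$ lie in $A$. Since
$$\int u\,dv=\int f_1\,df_1=\tfrac12,$$
formula (1) gives $\frac12b(\lambda,\lambda)\in\mathbb Z$. ∎

## 3. Extensions of level zero

### 3.1 Connected groups

**Proposition 3.1.** *Let $G$ be connected. An extension of level $0$ with properties (C) and (S) is trivial.*

*Proof.* Let $\sigma$ be a splitting over $G$, and let $\tilde G$ be the universal cover. The group $L\tilde G$ is connected and simply connected, and $(LG)_0=L\tilde G/\Lambda$. Since $\mathcal L$ is a regular Lie group, a splitting of its Lie algebra integrates to a homomorphism $s:L\tilde G\to\mathcal L$ over $LG$ [KM, 38.6, 40.3].

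On $\tilde G$, the maps $s$ and $\sigma$ differ by a character $\xi$. After correcting $s$ by $\xi\circ\mathrm{ev}_0$ they agree there. Then $s$ descends to a splitting over $(LG)_0$.

For $\gamma\in LG$ with lift $\hat\gamma$, define a character $\chi_\gamma$ of $(LG)_0$ by
$$\hat\gamma\, s(\eta)\,\hat\gamma^{-1}=\chi_\gamma(\eta)\cdot s(\gamma\eta\gamma^{-1}).$$
It does not change when $\gamma$ is multiplied on the left by an element of $(LG)_0$. Every component of $LG$ contains loops supported in any prescribed interval. So (C) gives $\chi_\gamma(\exp tX)=0$ whenever $X\in L\mathfrak g$ is supported in a proper closed interval. Such $X$ span $L\mathfrak g$, and hence $\chi_\gamma=0$.

The image of $s$ is therefore normal. The quotient of $\mathcal L$ by it is a central extension of $\pi_0LG=\Lambda$ by $\mathbb T$. This quotient is abelian by (C), so it splits because $\mathbb T$ is divisible. We obtain a homomorphic retraction $\mathcal L\to\mathbb T$. It is smooth on the identity component, and hence smooth. ∎

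### 3.2 Characters

Let $V=(\mathfrak g/[\mathfrak g,\mathfrak g])^*$. Let $M$ be the space of continuous linear forms on $L\mathfrak g$ that vanish on commutators. Equivalently, $M$ is the space of continuous linear maps $A\to V$. The group $LG$ acts on $M$ through $\Gamma$. Let $M^0\subset M$ consist of the forms that vanish on constant loops.

**Lemma 3.2.** *Every $\mu\in M^0$ is the derivative of a character of $LG_0$ of the form $\gamma\mapsto n(\gamma^{-1}\gamma')$, with $n\in M$. If $\mu$ is $\Gamma$-invariant, $n$ can be chosen so that this formula defines a character of $LG$.*

*Proof.* Let $n(Y)$ be the value of $\mu$ on any primitive of $Y-\int Y\,dt$. Then $n\in M$ and $n(X')=\mu(X)$. If $\mu$ is $\Gamma$-invariant, so is $n$. Both claims follow from
$$(\gamma\eta)^{-1}(\gamma\eta)'=\mathrm{Ad}_\eta^{-1}(\gamma^{-1}\gamma')+\eta^{-1}\eta'.\qquad∎$$

These characters vanish on constant loops.

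### 3.3 Disconnected groups

Write elements of $LG$ as $\gamma g$, with $\gamma\in\Omega G$ and $g\in G$. Call a function $c:(LG)^q\to\mathbb T$ **linear** if
$$c(\gamma_1g_1,\dots,\gamma_qg_q)=\sum_i\ell_i([\gamma_i]),$$
where the homomorphisms $\ell_i:\Lambda\to\mathbb T$ depend only on the component of $(g_1,\dots,g_q)$ in $G^q$. The linear functions are exactly the holonomies of flat circle bundles over $G^q$. They are locally constant and vanish on $N^q$.

A **quasi-extension** is a principal $\mathbb T$-bundle $\mathcal E\to LG$ with a smooth, $\mathbb T$-biequivariant product covering the product of $LG$, such that the failure of associativity $(LG)^3\to\mathbb T$ is linear. Properties (R) and (S) make sense for quasi-extensions, a splitting being a smooth multiplicative section.

**Proposition 3.3.** *Let $\mathcal E$ be a quasi-extension that satisfies (R) and (S) and splits over $LG_0$. Then $\mathcal E$ has a smooth section $s$ such that $s(x)s(y)=c(x,y)\cdot s(xy)$ with $c$ linear.*

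*Proof.* Let $\sigma$ and $s_0$ be splittings over $G$ and $LG_0$. Correcting $s_0$ by a character pulled back along $\mathrm{ev}_0$, we may assume that they agree on $G_0$.

*Step 1: making $s_0$ equivariant on $(LG)_0$.* The product is associative over $N$, so $\mathcal E|_N$ is an extension. The splittings of its Lie algebra form an affine space over $M$, on which $N$ acts by conjugation. The subgroup $(LG)_0$ fixes $ds_0$ and acts trivially on $M$. Hence
$$z(g)=g\cdot ds_0-ds_0$$
defines a cocycle in $Z^1(\Gamma,M)$ whose class is an isomorphism invariant of $\mathcal E$.

Evaluating on $u\in A$ gives cocycles $z_u\in Z^1(\Gamma,V)$. Property (R) implies
$$z_{u\circ\varphi}-z_u\in B^1(\Gamma,V)\qquad\text{for all }\varphi\in\mathrm{Diff}^+(S^1).$$
Give $\mathrm{Map}(\Gamma,V)$ the product topology, and let $\ell$ be a continuous linear form on it that vanishes on $B^1(\Gamma,V)$. Then $u\mapsto\ell(z_u)$ is continuous and invariant, hence zero by Lemma 2.1. The subspace $B^1(\Gamma,V)$ is finite-dimensional and therefore closed. By Hahn–Banach, $z_u\in B^1(\Gamma,V)$ for all $u$.

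Applying a linear right inverse of $V\to B^1(\Gamma,V)$ to $z_u$, we obtain $\mu\in M$ with $z(g)=g\mu-\mu$. Since $s_0=\sigma$ on $G_0$, we have $z_1=0$ for the constant function $1$. So $\mu\in M^0$.

Correct $s_0$ by the character that Lemma 3.2 attaches to $-\mu$. Then $s_0$ still agrees with $\sigma$ on $G_0$, and $ds_0$ is invariant. Writing ${}^g\eta=g\eta g^{-1}$, we get
$$\sigma(g)s_0(\eta)=s_0({}^g\eta)\sigma(g)\qquad(g\in G,\ \eta\in(LG)_0).\tag{2}$$

*Step 2: the section.* Put $s(\gamma g)=s_0(\gamma)\sigma(g)$. The corresponding function $c$ vanishes on $LG_0\times LG_0$, on $G\times G$ and on $\Omega G\times G$. By hypothesis,
$$a(x,y,z):=c(y,z)-c(xy,z)+c(x,yz)-c(x,y)$$
is linear.

Let $\gamma,\eta\in\Omega G$ and $g,h\in G$, and put $\psi_g(\eta)=c(g,\eta)$. The definition of $a$ gives
$$
\begin{aligned}
c(\gamma g,h)&=-a(\gamma,g,h),\\
c(\gamma,\eta h)&=a(\gamma,\eta,h),\\
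c(\gamma g,\eta)&=\psi_g(\eta)+c(\gamma,g\eta)-a(\gamma,g,\eta),\\
c(\gamma g,\eta h)&=c(\gamma g,\eta)+c(\gamma g\eta,h)+a(\gamma g,\eta,h).
\end{aligned}
$$
Using $g\eta={}^g\eta\,g$, these combine to
$$c(\gamma g,\eta h)=\psi_g(\eta)+a(\gamma,{}^g\eta,g)-a(\gamma,g,\eta)-a(\gamma\,{}^g\eta,g,h)+a(\gamma g,\eta,h).\tag{3}$$
The last four terms are linear functions of $(\gamma g,\eta h)$. It remains to treat $\psi$.

By (2), $\psi_g$ vanishes on contractible based loops. Expand $a(g,\eta,\eta')$ for $\eta,\eta'\in\Omega G$, and apply (3) to the term $c(g\eta,\eta')$. This gives homomorphisms $\ell,\ell'$ with
$$\psi_g(\eta\eta')-\psi_g(\eta)-\psi_g(\eta')=\ell([\eta])+\ell'([\eta']).$$
The left side vanishes if $\eta=1$ or $\eta'=1$, so $\ell=\ell'=0$. Thus $\psi_g$ is a homomorphism that factors through $\Lambda$.

Finally, for $g_0\in G_0$ we have
$$\psi_{g_0g}(\eta)=\psi_g(\eta)+c(g_0,{}^g\eta\,g)-a(g_0,g,\eta).$$
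By (3) and $\psi_{g_0}=0$, the right side is locally constant in $g_0$. So $\psi_g$ depends only on the component of $g$, and $c$ is linear. ∎

**Lemma 3.4.** *Suppose $c:(LG)^2\to\mathbb T$ is linear and $c=\Delta\epsilon$ with $\epsilon$ smooth. Then $\epsilon$ can be chosen linear.*

*Proof.* Since $c$ vanishes on $N^2$, the restriction $\epsilon|_N$ is a character. Subtracting the character $\epsilon|_G\circ\mathrm{ev}_0$, we arrange $\epsilon|_G=0$. The derivative of $\epsilon$ at $1$ is then a $\Gamma$-invariant element of $M^0$. Subtracting the character of $LG$ given by Lemma 3.2, we arrange $\epsilon|_N=0$.

Now $c$ vanishes when either argument is $1$. Being linear, it vanishes on $\Omega G\times\Omega G$. Hence $\epsilon|_{\Omega G}$ is a homomorphism that factors through $\Lambda$. It follows that $\epsilon(\gamma g)=\epsilon(\gamma)-c(\gamma,g)$ is linear. ∎

## 4. Gerbes without the pentagon axiom

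### 4.1 Background

All gerbes carry connections, and all isomorphisms and 2-isomorphisms preserve them. We write $\mathcal I_\rho$ for the trivial gerbe with curving $\rho$. We use the following standard facts; see [Br] and [W10, §§1–3].

**(G1)** Flat gerbes over a manifold $X$ are classified by $\mathrm{Hom}(H_2X,\mathbb T)$. Isomorphisms $\mathcal I_0\to\mathcal I_\rho$ are circle bundles with connection of curvature $\rho$. Two isomorphisms between the same gerbes differ by a flat circle bundle. Two 2-isomorphisms between the same isomorphisms differ by a locally constant function.

**(G2)** The transgression of a gerbe $\mathcal G$ over $X$ is a circle bundle over $LX$. Its fibre at $\gamma$ is the set of isomorphism classes of trivializations of $\gamma^*\mathcal G$. Transgression is a monoidal functor, natural in $X$, that identifies 2-isomorphic isomorphisms. It sends $\mathcal I_\rho$ to the trivial bundle. It sends an isomorphism between trivial gerbes to multiplication by its holonomy; this fixes our sign for holonomy.

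Pullback of trivializations gives an action of $\mathrm{Diff}^+(S^1)$ on the transgression. Trivializations over points give a section over the constant loops. Both are smooth and compatible with isomorphisms, tensor products and pullbacks.

A **product gerbe** over $G$ is a triple $w=(\mathcal G,\rho,\mathcal M)$. Here $\mathcal G$ is a gerbe over $G$, the form $\rho\in\Omega^2(G^2)$ satisfies $\Delta\rho=0$, and
$$\mathcal M:\mathcal G_1\otimes\mathcal G_2\to\mathcal G_{12}\otimes\mathcal I_\rho$$
is an isomorphism over $G^2$. The subscripts denote pullback along the two projections and the multiplication.

The two ways of multiplying three factors differ by a flat bundle $\Delta\mathcal M$ over $G^3$. We call $w$ **associative** if this flat bundle is trivial, that is, if there is a 2-isomorphism $\alpha$ between the two ways. A *multiplicative bundle gerbe with connection* is an associative product gerbe with a choice of $\alpha$ satisfying the pentagon axiom.

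By (G2), every product gerbe $w$ transgresses to a quasi-extension $\tau(w)$ satisfying (R) and (S). Its failure of associativity is the holonomy of $\Delta\mathcal M$. Hence $\tau(w)$ is an extension if and only if $w$ is associative.

We need only two facts about thin fusion structures. Both hold for all Lie groups.

**(G3)** If $w$ is associative, then $\tau(w)$ carries a thin fusion structure [W17, §5.2]. That construction uses $(\mathcal G,\rho,\mathcal M)$ and the existence of $\alpha$, but not the pentagon axiom.

**(G4)** A thin fusion extension is disjoint commutative, splits over the constant loops, and carries a lift of the $\mathrm{Diff}^+(S^1)$-action as in Theorem A(3). See [W17, Thm. 3.3.1, Prop. 3.1.1(ii), Lemma 2.3]. In particular, it is admissible.

We also use two results about $BG$.

**(G5)** (Bott [Bo].) The $p$-th cohomology of the complex $(\Omega^q(G^\bullet),\Delta)$ is the continuous cohomology $H_c^{p-q}(G,S^q\mathfrak g^*)$.

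**(G6)** ([He, Thm. 6].) Let $G_c$ be a compact connected Lie group with maximal torus $T$. Restriction identifies $H^4(BG_c,\mathbb Z)$ with the Weyl invariants in $H^4(BT,\mathbb Z)$.

### 4.2 The group of associative product gerbes

Let $K^\bullet$ be the total Čech complex of the nerve $G^\bullet$ with coefficients in $\underline{\mathbb T}\to\Omega^1$, placed in degrees $0$ and $1$. We use good covers compatible with the face maps. Then $H^n(K)=H^{n+1}(BG,\mathbb Z(2))$. We omit the column belonging to the point $G^0$, which does not affect cohomology in positive degrees.

The locally constant functions on the spaces $G^q$ form a subcomplex $C^\bullet(\Gamma,\mathbb T)\subset K^\bullet$. Put
$$W(G)=H^3\big(K^\bullet/C^\bullet(\Gamma,\mathbb T)\big).$$
The long exact sequence reads
$$H^3(\Gamma,\mathbb T)\to H^4(BG,\mathbb Z(2))\to W(G)\xrightarrow{\,p\,}H^4(\Gamma,\mathbb T)\to H^5(BG,\mathbb Z(2)).\tag{4}$$

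We interpret $W(G)$ by the usual dictionary between gerbes and Deligne cochains [W10, §2]. A 3-cocycle of the quotient complex has components over $G$, $G^2$ and $G^3$. They are the local data of $\mathcal G$ without its curving, of $\mathcal M$, and of $\alpha$ up to a locally constant function. A choice of curving determines $\rho$, and the existence of $\alpha$ forces $\Delta\rho=0$.

Conversely, every associative product gerbe gives such a cocycle, since by (G1) the failure of the pentagon axiom is a locally constant function on $G^4$. Thus $W(G)$ is the group of associative product gerbes modulo two operations:

- isomorphisms of gerbes that intertwine the products up to a 2-isomorphism;
- changes of curving, that is, tensoring with $(\mathcal I_B,\Delta B,\mathrm{id})$ for $B\in\Omega^2(G)$.

The class $p(w)$ is the class of the failure of the pentagon axiom. It vanishes exactly when $\alpha$ can be chosen to satisfy that axiom. For connected $G$ this recovers the existence statement of [W17, Lemma 5.1.2].

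Neither operation changes the isomorphism class of $\tau(w)$. By (G3) and (G4) we obtain a homomorphism
$$\tau:W(G)\to\mathrm{Adm}(G).$$

### 4.3 Three lemmas

Let $\theta$ and $\bar\theta$ be the left- and right-invariant Maurer–Cartan forms. For a $G$-invariant symmetric form $b$, put
$$\rho_b=\pm\tfrac12\,b(\theta_1\wedge\bar\theta_2)\in\Omega^2(G^2),$$
with a universal sign fixed in the next proof. Then $\Delta\rho_b=0$ and $d\rho_b=\Delta H_b$, where $H_b$ is the suitably normalized Cartan 3-form of $b$.

**Lemma 4.1.** *Let $w$ be an associative product gerbe. After a change of curving, $\rho=\rho_b$ for some $G$-invariant $b$. In that case $\tau(w)$ has level $b$.*

*Proof.* The quadratic form $x\mapsto\rho_{(e,e)}((x,0),(0,x))$ vanishes for $\rho=\Delta B$ and equals $\pm\frac12b(x,x)$ for $\rho=\rho_b$. So $b\mapsto[\rho_b]$ is an injective linear map from $(S^2\mathfrak g^*)^G$ to $H^2(\Omega^2(G^\bullet),\Delta)$. By (G5) the two spaces have the same finite dimension. This proves the first claim.

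Now pull $w$ back along $\mathbb R\to G$, $t\mapsto\exp tx$. The gerbe becomes trivial, and $\mathcal M$ becomes a circle bundle over $\mathbb R^2$ with curvature $\pm\frac12b(x,x)\,ds\wedge dt$. We fix the sign in $\rho_b$ so that its holonomy around a loop $(u,v)$ is $\frac12b(x,x)\int u\,dv$.

This holonomy is the group cocycle of the pulled-back extension. The commutator is therefore $b(x,x)\int u\,dv$. By (1), the level of $\tau(w)$ is $b$. ∎

**Lemma 4.2.** *A gerbe $\mathcal G$ over $G$ with $\mathcal G_1\otimes\mathcal G_2\cong\mathcal G_{12}$ is isomorphic to $\mathcal I_0$.*

*Proof.* Its curvature satisfies $\Delta H=0$. Evaluating at $(g,e)$ on $(v_1,0),(v_2,0),(0,x)$ gives $H_g(v_1,v_2,gx)=0$. So $\mathcal G$ is flat.

Since $\pi_2G=0$, Hopf's theorem gives $H_2(G_0)=\bigwedge^2\Lambda$. This group is generated by the tori $(s,t)\mapsto\gamma(s)\eta(t)$. By hypothesis, the holonomy of such a torus is the sum of the holonomies of $(s,t)\mapsto\gamma(s)$ and $(s,t)\mapsto\eta(t)$. Both vanish, so $\mathcal G|_{G_0}$ is trivial.

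Restricting the hypothesis to $\{g\}\times G_0$ shows that $\mathcal G$ is also trivial over $gG_0$. ∎

**Lemma 4.3.** *For every $b\in\mathrm{Ev}(G)$ there is a product gerbe $(\mathcal G,\rho_b,\mathcal M)$ over $G$ whose restriction to $G_0$ is associative.*

*Proof.* First let $G$ be connected. The pair $(H_b,\rho_b)$ is a simplicial de Rham cocycle and defines a class $\kappa_b\in H^4(BG,\mathbb R)$. Choose a maximal compact subgroup $G_c$ and a maximal torus $T\subset G_c$.

Let $\lambda\in\mathrm{Lie}(T)$ satisfy $\exp\lambda=e$. Along the corresponding homomorphism $\mathbb T\to T$, the pair pulls back to $(0,\pm\frac12b(\lambda,\lambda)\,ds\wedge dt)$. The form $ds\wedge dt$ represents $\pm c_1^2$. Hence $\kappa_b|_{BT}$ is the quadratic polynomial $\pm\frac12b(x,x)$, which is integral and Weyl invariant.

The map $BG_c\to BG$ is a homotopy equivalence, and restriction to $BT$ is injective in real cohomology. By (G6), $\kappa_b$ is integral.

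The complex $\mathbb Z(2)$ is the homotopy fibre product of $\mathbb Z\to\Omega^\bullet\leftarrow\Omega^{\ge2}$. So some class in $H^4(BG,\mathbb Z(2))$ has curvature class $[(H_b,\rho_b)]\in H^4(\Omega^{\ge2}(G^\bullet))$. The coboundaries in this degree are the pairs $(dB,\Delta B)$. After a change of curving, we obtain a multiplicative gerbe with $\rho=\rho_b$.

Now let $G$ be arbitrary, and let $h_0$ be the isomorphism class of the gerbe just constructed over $G_0$. By Lemma 4.2, it is the only solution of $\Delta h_0=[\mathcal I_{\rho_b}]$. It is therefore invariant under conjugation by $G$. Restricting this equation to $\{g\}\times G_0$, where $\rho_b$ vanishes, shows that $h_0$ is invariant under left translation by $G_0$.

Extend $h_0$ to a left-invariant class $h$ over $G$. This class is conjugation invariant, hence bi-invariant. The maps $(x,y)\mapsto(gx,yg')$ carry $G_0^2$ onto the components of $G^2$, and preserve both $\rho_b$ and $\Delta h$. Hence $\Delta h=[\mathcal I_{\rho_b}]$ over all of $G^2$. Choose $\mathcal M$ on each component, keeping the given choice on $G_0^2$. ∎

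## 5. Transgression is bijective

**Theorem 5.1.** *For every Lie group $G$, the map $\tau:W(G)\to\mathrm{Adm}(G)$ is an isomorphism.*

*Proof. Injectivity.* Suppose $\tau(w)$ is trivial. By Lemma 4.1 we may assume $\rho=0$, and by Lemma 4.2 we may assume $\mathcal G=\mathcal I_0$. Then $\mathcal M$ is a flat bundle over $G^2$, and its holonomy $c$ is a linear cocycle defining $\tau(w)$.

Since $\tau(w)$ is trivial, $c=\Delta\epsilon$ for a smooth $\epsilon$. By Lemma 3.4 we may take $\epsilon$ to be the holonomy of a flat bundle $F$ over $G$. Then $\mathcal M\cong\Delta F$. Viewed as an automorphism of $\mathcal I_0$, the bundle $F$ intertwines $\mathcal M$ with the trivial product. So $w=0$ in $W(G)$.

*Surjectivity.* Let $\mathcal L$ be admissible. By Proposition 2.2 and Lemma 2.3 it has a level $b\in\mathrm{Ev}(G)$. Choose $w=(\mathcal G,\rho_b,\mathcal M)$ as in Lemma 4.3. Then
$$\mathcal E=\mathcal L\otimes\tau(w)^{-1}$$
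is a quasi-extension satisfying (R) and (S).

Its restriction to $LG_0$ is an admissible extension, of level $0$ by Lemma 4.1. By Proposition 3.1 that restriction splits. Proposition 3.3 now trivializes the bundle $\mathcal E$ so that its product is given by a linear function $c$.

Twist $\mathcal M$ by the flat bundle over $G^2$ with holonomy $c$. The resulting product gerbe $w'$ satisfies
$$\tau(w')\cong\tau(w)\otimes\mathcal E\cong\mathcal L$$
as bundles with product. The product of $\mathcal L$ is associative, so $w'$ is associative. ∎

## 6. The obstruction

We now describe $p\circ\tau^{-1}$ without gerbes. Functions and homomorphisms in this section need not be continuous.

An element of $P_n$ consists of points $g_0,\dots,g_n\in G$ and, for each $i<j$, a smooth path $p_{ij}$ from $g_i$ to $g_j$ that is constant near its ends. Under pointwise multiplication $P_\bullet$ is a simplicial group, whose degeneracies insert constant paths. Thus $P_0=G$, $P_1$ is the path group, and $P_2$ is the group of triangles. Traversing $p_{01}$, $p_{12}$ and the reverse of $p_{02}$ defines a homomorphism $P_2\to LG$.

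Put $C^{n,q}=\mathrm{Map}((P_n)^q,\mathbb T)$. It has commuting differentials $\partial$, raising $n$, and $\Delta$, raising $q$. The rows
$$0\to C^q(\Gamma,\mathbb T)\to C^{0,q}\xrightarrow{\partial}C^{1,q}\xrightarrow{\partial}C^{2,q}\to\cdots$$
are exact. To obtain a contraction, choose a base point in each component of $G^q$ and a path from it to every point of that component, and take cones.

Given an admissible $\mathcal L$, choose $m\in C^{1,2}$ such that
$$\partial m=m_{01}+m_{12}-m_{02}$$
is a group cocycle representing the pullback of $\mathcal L$ to $P_2$. Then $\partial\Delta m=0$, so $\Delta m=\partial a$ for some $a\in C^{0,3}$. Since $\partial\Delta a=0$, the function $\Delta a$ is a 4-cocycle on $\Gamma$. Define
$$o(\mathcal L)=[\Delta a]\in H^4(\Gamma,\mathbb T).$$

**Proposition 6.1.** *Such an $m$ exists, and $o(\mathcal L)$ is independent of the choices. Up to a universal sign, $o\circ\tau=p$.*

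*Proof. Independence.* Let $(m,a)$ be the difference of two choices. Then $\partial m=\Delta f$ for some $f\in C^{2,1}$. Since $\Delta\partial f=0$, the function $\partial f$ is a 3-cocycle of the cosimplicial abelian group $\mathrm{Hom}(P_\bullet,\mathbb T)$.

Every edge of a tetrahedron lies in one of the faces $d_1,d_2,d_3$. So the Moore complex of $P_\bullet$ vanishes in degree $3$, and $P_3$ is generated by degenerate elements. The normalized complex of $\mathrm{Hom}(P_\bullet,\mathbb T)$ therefore vanishes in degree $3$. Hence $\partial f=\partial\xi$ for a homomorphism $\xi:P_2\to\mathbb T$.

Exactness of the rows now gives, in turn, cochains $k\in C^{1,1}$ and $\beta\in C^{0,2}$ with
$$f-\xi=\partial k,\qquad m-\Delta k=\partial\beta,\qquad a-\Delta\beta\in C^3(\Gamma,\mathbb T).$$
So $\Delta a=\Delta(a-\Delta\beta)$ is a coboundary on $\Gamma$.

*Existence and comparison.* By Theorem 5.1 we may assume $\mathcal L=\tau(\mathcal G,\rho,\mathcal M)$. Choose an associator $\alpha$.

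For each $g\in G$, choose a trivialization $t_g$ of $\mathcal G$ over the point $g$. For each path $\gamma\in P_1$, choose a trivialization $t_\gamma$ of $\gamma^*\mathcal G$, together with identifications of its ends with $t_{\gamma(0)}$ and $t_{\gamma(1)}$. Since the paths are constant near their ends, these glue around every triangle. This gives a set-theoretic section of $\mathcal L$ over $P_2$.

In these trivializations, $\mathcal M$ becomes a $\mathbb T$-torsor $\mathcal M_{g,h}$ at each point $(g,h)$. Along each pair of paths $(\gamma,\eta)$ it becomes a circle bundle with connection over $[0,1]$, whose end fibres are these torsors. Choose a point in each torsor. Parallel transport then becomes an element $m(\gamma,\eta)\in\mathbb T$. By (G2), the cocycle of our section is the holonomy around the triangle, which is $\partial m$.

The associator becomes a family of isomorphisms
$$\mathcal M_{g,h}\otimes\mathcal M_{gh,k}\to\mathcal M_{h,k}\otimes\mathcal M_{g,hk},$$
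that is, a function $a\in C^{0,3}$. Since $\alpha$ commutes with parallel transport, $\Delta m=\pm\partial a$. The failure of the pentagon axiom is $\pm\Delta a$. Both signs depend only on conventions. ∎

It is immediate from the definition that $o$ is additive and natural in $G$.

## 7. Proofs of the main theorems

### Proof of Theorem B

A thin fusion extension is admissible by (G4). Conversely, by Theorem 5.1 an admissible extension is $\tau(w)$ for an associative $w$, so it carries a thin fusion structure by (G3). This proves (1).

An extension is transgressive exactly when it is isomorphic to $\tau(w)$ for an associative $w$ with $p(w)=0$. So (2) follows from Theorem 5.1 and Proposition 6.1. The same two results turn (4) into the first sequence in (3).

Let $G$ be compact. By (G5), the total complex of $\Omega^0(G^\bullet)\to\Omega^1(G^\bullet)$ has cohomology only in degrees $0$ and $2$. Hence the natural map $H^n(BG,\mathbb Z(2))\to H^n(BG,\mathbb Z)$ is bijective for $n\ge4$. The same holds for $\Gamma$. The inclusion $C^\bullet(\Gamma,\mathbb T)\subset K^\bullet$ is pullback along $G\to\Gamma$, so we obtain the second sequence. ∎

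### Proof of Theorem A

Since $\Gamma$ is trivial, (1) and (2) are equivalent by Theorem B. The level $\mathrm{Adm}(G)\to\mathrm{Ev}(G)$ is injective by Proposition 3.1, and surjective by Lemmas 4.3 and 4.1. By (G3) and (G4), (1) implies (3). It remains to show that (3) implies (S).

*Reduction to a flat extension of $G$.* Assume (3). Then (C) and (R) hold, so $\mathcal L$ has a level in $\mathrm{Ev}(G)$. The transgressive extension of that level satisfies (3) and (S). Dividing by it, we may assume that the level is $0$.

The Lie algebra of $E=\mathcal L|_G$ then splits. Hence $E=\tilde G\times_\chi\mathbb T$ for a homomorphism $\chi:\Lambda\to\mathbb T$. The extension $\mathrm{ev}_0^*E$ has level $0$. It satisfies (C), because one of any two disjointly supported loops takes the value $e$ at $0$. Proposition 3.1, applied to $\mathcal L\otimes\mathrm{ev}_0^*E^{-1}$, gives
$$\mathcal L\cong\mathrm{ev}_0^*E=\hat L\times_\chi\mathbb T,$$
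where $\hat L$ is the group of smooth maps $\mathbb R\to\tilde G$ that cover a loop in $G$.

*Comparing two actions.* Let $\Sigma$ be the universal cover of $PSL_2(\mathbb R)\subset\mathrm{Diff}^+(S^1)$. It is a perfect group of diffeomorphisms of $\mathbb R$, and it contains the translation $t_1$ by $1$.

The group $\Sigma$ acts on $\mathcal L$ in two ways: through the given lift, and by precomposition on $\hat L$. The two actions differ by a 1-cocycle $\psi:\Sigma\to\mathcal X$, where $\mathcal X$ is the character group of $LG$. The translation $t_1$ acts trivially in the first action. In the second it acts over $\gamma$ by $\pm\chi([\gamma])$. Thus $\psi(t_1)=\pm\chi$.

Let $\mathcal X_0\subset\mathcal X$ consist of the characters
$$\gamma\mapsto\xi(\gamma(0))+n(\gamma^{-1}\gamma'),$$
where $\xi$ is a character of $G$ and $n\in M$. This subgroup is stable under reparametrization, by the chain rule and the identity
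$$\xi(\gamma(t))=\xi(\gamma(0))+\int_0^td\xi(\gamma^{-1}\gamma').$$
By Lemma 3.2, every character of $LG$ differs from an element of $\mathcal X_0$ by a locally constant one. So $\Sigma$ acts trivially on $\mathcal X/\mathcal X_0$. Then $\psi$ induces a homomorphism $\Sigma\to\mathcal X/\mathcal X_0$, which is zero because $\Sigma$ is perfect.

It follows that $\chi([\gamma])=\xi(\gamma(0))+n(\gamma^{-1}\gamma')$ for some $\xi$ and $n$. Constant loops give $\xi=0$. Differentiating gives $n(X')=0$ for all $X$, so $n(Y)=\nu(\int Y\,dt)$ for some $\nu\in V$. Thus $\chi$ is the restriction to $\Lambda$ of the character of $\tilde G$ with derivative $\nu$. Hence $E$ splits. ∎

### Proof of Corollary C

Let $j:\Gamma\to G$ be a homomorphic section. By (S), the pullback of an admissible $\mathcal L$ to $L\Gamma=\Gamma$ is trivial. By naturality, $o(\mathcal L)=o(j^*\mathcal L)=0$. The second assertion is Proposition 8.1 below. ∎

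## 8. Examples and sharpness

### 8.1 A thin fusion extension that is not transgressive

Let $Q\subset U(2)$ be generated by the scalars and the matrices
$$\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Its identity component is the central circle, and $\pi_0Q=(\mathbb Z/2)^2$. For $\eta\in LQ$, let $\deg\eta$ be the winding number of $\eta\,\eta(0)^{-1}$. Put $G=Q\times\mathbb Z/2$, so that $LG=LQ\times\mathbb Z/2$.

**Proposition 8.1.** *The extension of $LG$ with cocycle*
$$c\big((\gamma,i),(\eta,j)\big)=\tfrac12\,i\deg\eta\in\mathbb T$$
*admits a thin fusion structure and is not transgressive.*

*Proof.* Since $Q$ is non-abelian, its extension class
$$k\in H^2(\pi_0Q,\mathbb T)=H^3(B\pi_0Q,\mathbb Z)\cong\mathbb Z/2$$
is non-zero. It pulls back to zero on $BQ$.

Let $x$ generate $H^2(B(\mathbb Z/2),\mathbb Z)$. By the Künneth theorem, $k\times x\in H^5(B\Gamma,\mathbb Z)$ is non-zero. It pulls back to zero on $BG$. By Theorem B there is an admissible $\mathcal L$ with $o(\mathcal L)=k\times x$.

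By naturality, $\mathcal L|_{LQ}$ has zero obstruction. Divide $\mathcal L$ by the pullback of this restriction along $G\to Q$. This does not change $o(\mathcal L)$, and it makes $\mathcal L$ trivial over $LQ$.

Now $\mathcal L$ splits over both factors of $LQ\times\mathbb Z/2$, so it is determined by the commutator between them. This commutator is a character of $LQ$ of order at most two, and hence locally constant. It vanishes on constant loops by (S). So it is $0$ or $\frac12\deg$, and it is not $0$ because $\mathcal L$ is non-trivial.

Thus $\mathcal L$ is the stated extension. Both claims follow from Theorem B. ∎

### 8.2 The three conditions are independent

Each of the following extensions satisfies exactly two of (C), (R) and (S). In each case $G$ is compact and connected.

- **Only (C) fails.** Take $G=\mathbb T^2$ and pull back a non-abelian extension of $\pi_0LG=\mathbb Z^2$.
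- **Only (R) fails.** Take $G=\mathbb T$ and the cocycle $\int\gamma'\eta''\,dt$. Its Lie algebra cocycle $2\int u'v''\,dt$ is not a multiple of $\int u\,dv$.
- **Only (S) fails.** Take $G=SO(3)$ and pull back $U(2)\to SO(3)$ along $\mathrm{ev}_0$. Path lifting to $SU(2)$ identifies the pullbacks along $\mathrm{ev}_0$ and $\mathrm{ev}_t$, which gives (R).

When $\mathfrak g$ is semisimple, however, (R) follows from (C) and (S). The surjectivity proof in Theorem 5.1 uses (R) only to obtain a level and in Step 1 of Proposition 3.3. For semisimple $\mathfrak g$ every extension has a level ([NeW]; see [LW, §2.2]), and Step 1 is automatic because $M=0$.

### 8.3 Non-compact groups

Theorem A of [W17] also asserts, for all connected $G$, that transgression identifies thin fusion extensions with multiplicative gerbes that *admit* a connection, the connection being forgotten. This fails for $G=\mathbb R$.

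The 1-form $x\,dy$ on $\mathbb R^2$ satisfies $\Delta(x\,dy)=0$. For $t\in\mathbb R$, let $\mathcal M_t$ be the trivial circle bundle with connection $t\,x\,dy$. With the identity associator,
$$w_t=(\mathcal I_0,\ t\,dx\wedge dy,\ \mathcal M_t)$$
is a multiplicative gerbe with connection.

Forgetting the connection gives the trivial multiplicative gerbe for every $t$. But $\tau(w_t)$ has level $\pm2t$, so these thin fusion extensions are pairwise non-isomorphic. The step concerned is [W17, Prop. 5.2.3], which relies on [NiW, §5.1], where the group is assumed compact. Our Theorem A gives the classification in this case as $\mathrm{Adm}(\mathbb R)\cong\mathrm{Ev}(\mathbb R)=\mathbb R$.
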